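\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\ps}{{p^\ast}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newenvironment{enumroman}{\begin{enumerate}
\renewcommand{\theenumi}{$(\roman{enumi})$}
\renewcommand{\labelenumi}{$(\roman{enumi})$}}{\end{enumerate}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\bf Infinitely many positive solutions and a sharp solvability threshold for critical $(p,q)$-Laplacian problems}
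\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that adding a small multiple of the $q$-Laplacian to the Brezis-Nirenberg problem for the $p$-Laplacian produces infinitely many positive solutions when $q$ is close enough to $p$. The equation is fixed and autonomous, and the domain is an arbitrary smooth bounded domain, for instance a ball. We also determine when the critical $(p,q)$-Laplacian problem is solvable for all positive values of the parameter in dimensions $N > p^2 + p$. If $q < p\,(N-p)/N$, it always has infinitely many solutions. Otherwise, for small parameters in a star-shaped domain, it has no nontrivial solution, not even a sign-changing one. The proofs use a reverse Sobolev inequality for solutions, a compactness result valid at all energy levels, and a linking construction in the logarithm of the amplitude.
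\end{abstract}

\section{Introduction and main results}

The sum of a $p$-Laplacian and a $q$-Laplacian governs reaction-diffusion models with a gradient dependent diffusivity \cite{CI} and field theories with solitons \cite{BDFP}. A survey of the related Dirichlet problems is given in \cite{MM}. This paper is about the critical problem
\begin{equation} \label{P}
\left\{\begin{aligned}
- \Delta_p\, u - \nu\, \Delta_q\, u & = \mu\, |u|^{q-2}\, u + \lambda\, |u|^{r-2}\, u + |u|^{\ps - 2}\, u && \text{in } \Omega\\[5pt]
u & = 0 && \text{on } \partial \Omega.
\end{aligned}\right.
\end{equation}
Throughout, $\Omega \subset \R^N$ is a bounded domain of class $C^2$, $1 < q < p < N$, $p \le r < \ps = Np/(N-p)$, $\lambda, \nu > 0$, and $\mu \in \R$. The exponent
\[
s = \frac{Nq}{N - p} = \frac{q\, \ps}{p}
\]
will be decisive, because $\int |\nabla u|^q\, dx$ and $\int |u|^s\, dx$ transform in the same way under the dilations that preserve the critical terms.

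For $\nu = 1$, Yin and Yang \cite{YY} obtained a solution when $r > p$, $\mu = 0$, and $\lambda$ is large. Candito, Marano, and Perera \cite{CMP} treated the borderline case $r = p$. They found a solution for large $\lambda$ when $p < Nq/(N-q)$, and for small $\lambda$ in several ranges of $q$, in all of which $s < p$. Ho, Perera, and Sim \cite{HPS} found a solution for $\mu = 0$ and all $\lambda > 0$ when $r > \max \set{s, N^2 (p-1)/(N-1)(N-p)}$. They also proved existence for small $\nu$ and a nonexistence result for $\lambda = 0$. As far as we know, it has remained open whether the restriction $r > s$ in these results is necessary, and whether problem \eqref{P} can have solutions of arbitrarily large energy. We answer both questions when $r > \ps - 1$. We also show that the range $r < s$ carries a phenomenon that is absent from the problem of Brezis and Nirenberg \cite{BN} in a ball, namely infinitely many \emph{positive} solutions of one equation.

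We work in $W = W^{1,p}_0(\Omega)$ with the norm $\norm{u} = \norm[p]{\nabla u}$. The energy functional of problem \eqref{P} is
\[
\Phi(u) = \int_\Omega \left(\frac{1}{p}\, |\nabla u|^p + \frac{\nu}{q}\, |\nabla u|^q - \frac{\mu}{q}\, |u|^q - \frac{\lambda}{r}\, |u|^r - \frac{1}{\ps}\, |u|^\ps\right) dx.
\]
Let $S$ be the best constant in the Sobolev inequality $S \norm[\ps]{u}^p \le \norm{u}^p$, and let $c^\ast = S^{N/p}/N$. The existence results just mentioned use minimax levels below $c^\ast$. To reach higher levels we modify the critical term at large amplitudes. For $M \ge 1$, an \emph{$M$-modification} of problem \eqref{P} is obtained by replacing $|u|^{\ps-2}\, u$ with $g(u)$, where $g$ is odd and continuous, $0 \le t\, g(t) \le 3\, |t|^\ps$ for all $t$, and $g(t) = |t|^{\ps-2}\, t$ for $|t| \le M$. Setting $G(t) = \int_0^t g$, we call the modification \emph{supercritical} if $t\, g(t) \ge \ps\, G(t) \ge |t|^\ps$ for all $t$, and \emph{subcritical} if $t\, g(t) \le \ps\, G(t)$ for all $t$. The following proposition allows us to return to the original problem.

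\begin{proposition} \label{compact}
Let $u_j$ solve an $M_j$-modification of problem \eqref{P}, where $M_j \to \infty$, and assume that $(u_j)$ is bounded in $W$. Then $(u_j)$ is bounded in $L^\infty(\Omega)$ in each of the following cases:
\begin{enumroman}
\item \label{c+} the modifications are supercritical and $s > \max \set{r,\ps - 1}$,
\item \label{c-} the modifications are subcritical, $r > \ps - 1$, and either $r > s$, or $r = s$ and $\lambda \ge \Lambda \nu$, where $\Lambda > 0$ depends only on $N$, $p$, and $q$.
\end{enumroman}
In case \ref{c-} the coefficient $\nu$ may be replaced by any $\nu_j \in [0,\nu]$ in the equation for $u_j$.
\end{proposition}

Let $\lambda_1$ and $\mu_1$ be the first Dirichlet eigenvalues of $- \Delta_p$ and $- \Delta_q$ in $\Omega$, respectively. Our main result is the following theorem.

\begin{theorem} \label{positive}
Assume that $s > \max \set{r,\ps - 1}$ and that one of the following holds:
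\begin{enumroman}
\item \label{p1} $r = p$, $N \ge p^2$, and $0 < \lambda < \lambda_1$,
\item \label{p2} $r = p$, $N < p^2$, and $\lambda_\ast < \lambda < \lambda_1$, for a certain $\lambda_\ast = \lambda_\ast(\Omega,p) < \lambda_1$,
\item \label{p3} $r > \max \set{p,\, \ps - p/(p-1)}$ and $\lambda > 0$.
\end{enumroman}
Then for each $\delta \in (0,c^\ast/2)$ there exists $\nu_0 > 0$ such that, if $0 < \nu < \nu_0$ and $- \nu_0 < \mu \le \nu \mu_1$, problem \eqref{P} has infinitely many positive solutions $u_1, u_2, \dots$ satisfying
\[
|\Phi(u_k) - k c^\ast| \le \delta \quad \forall k \in \N.
\]
\end{theorem}

For $r = p$ the condition on the exponents reads $q > p - \min \set{p^2, N - p}/N$. For example, if $N \ge 6$, $2 - 4/N < q < 2$, and $0 < \lambda < \lambda_1$, then the Dirichlet problem for
\[
- \Delta u - \nu\, \Delta_q\, u = \lambda u + u^{(N+2)/(N-2)}
\]
in a ball has infinitely many positive solutions for every small $\nu > 0$, and exactly one for $\nu = 0$ (see \cite{BN,Sr}). The smallness of $\nu$ can be traded for a suitable choice of $\lambda$ and $\mu$, so the phenomenon also occurs for $\nu = 1$ in every given domain.

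\begin{theorem} \label{fixed}
Assume that $\ps - 1 \le r < s$, and let $\nu, m > 0$. Then there exists $\lambda^\ast > 0$ such that problem \eqref{P} has a sequence of positive solutions with energies tending to $+ \infty$ whenever $\lambda \ge \lambda^\ast$ and $\mu = - m\, \lambda^{(\ps - q)/(\ps - r)}$.
\end{theorem}

The minimax class that gives $u_k$ is modeled on towers of $k$ bubbles. Positive towers for semilinear equations were constructed by del Pino, Dolbeault, and Musso \cite{DDM}, Ge, Jing, and Pacard \cite{GJP}, and Premoselli \cite{Pr}, among others. There the height is prescribed first and a parameter is then taken small, whereas our $\nu_0$ does not depend on $k$. Infinitely many positive solutions of a single equation are known in other settings, for instance for some supercritical problems in a ball at one exceptional value of the parameter \cite{GW}, for symmetric variable coefficients \cite{WY}, and for the critical Neumann problem \cite{LN1,LN2}.

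Our proof needs neither a finite dimensional reduction nor the nondegeneracy of the bubbles. We build a $2k$-dimensional cell of test functions that links a set defined by constraints on the distribution of $\log u$. As in Bahri and Coron \cite{BC}, the energy drops when two bubbles merge. A supercritical modification makes it drop also when the innermost bubble collapses. The monotonicity trick of Struwe \cite{St}, applied to the strength of the modification, then gives a critical point, and Proposition \ref{compact} shows that this critical point does not see the modification.

Next we turn to solutions of arbitrary sign.

\begin{theorem} \label{none}
Assume that $\Omega$ is star-shaped, $s > \ps - 1$, and $r \le s$. If
\begin{equation} \label{mu}
\mu < \frac{N(p - q)}{N(p - q) + pq}\, \nu \mu_1,
\end{equation}
then there exists $\lambda_0 > 0$ such that problem \eqref{P} has no nontrivial solution for $0 < \lambda < \lambda_0$. If $r < s$, then for any $\lambda > 0$ and $\mu \in \R$ the set of all solutions is bounded in $W^{1,q}_0(\Omega)$.
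\end{theorem}

No bound on the energy is assumed here. In contrast, the nonexistence of positive solutions of the Brezis-Nirenberg problem for small $\lambda$ in a three-dimensional ball does not extend to nodal solutions (see Sun, Wei, and Yang \cite{SWY}).

\begin{theorem} \label{many}
Assume that $r > \ps - 1$, and that either $r > s$, or $r = s$ and $\lambda \ge \Lambda \nu$. Then for every $\mu \in \R$ problem \eqref{P} has a sequence of solutions with energies tending to $+ \infty$.
\end{theorem}

For $\nu = \mu = 0$ and $r = p$ this is due to Devillanova and Solimini \cite{DS} when $p = 2$ and to Cao, Peng, and Yan \cite{CPY} in general. We take from these papers the use of subcritical approximations and of a local Poho\v{z}aev identity on an annulus free of concentration. Our proof of Proposition \ref{compact} replaces their decomposition into bubbles with an iteration on averages, which works on both sides of the threshold. For the problem considered in \cite{CMP}, Theorems \ref{none} and \ref{many} give the following characterization.

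\begin{corollary}
Let $r = p$, $N > p^2 + p$, and $\nu > 0$, let $\Omega$ be star-shaped, and assume \eqref{mu}. Then the following are equivalent:
\begin{enumroman}
\item $q < p\, (N - p)/N$,
\item problem \eqref{P} has a nontrivial solution for all $\lambda > 0$,
\item problem \eqref{P} has infinitely many solutions for all $\lambda > 0$.
\end{enumroman}
\end{corollary}

\begin{remark}
The condition $s > r$ in Theorem \ref{positive} cannot be relaxed. Indeed, let $\Omega$ be a ball, $N \ge 7$, $s \le p = r = 2$, $\mu = 0$, and $0 < \lambda < \lambda_1$. By Proposition \ref{compact} \ref{c-}, positive solutions with bounded energy stay uniformly bounded as $\nu \to 0$. A subsequence therefore converges in $W$ to zero or to the unique positive solution for $\nu = 0$, and both have energy less than $c^\ast$. We do not decide whether the conditions involving $\ps - 1$ are optimal. In particular, for $r = p$ and $N \le p^2 + p$ our theorems do not cover the range $q \le p - 1 + p/N$.
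\end{remark}

Proposition \ref{compact} \ref{c+} and Theorem \ref{none} rest on the following inequality, which may be useful elsewhere. We call it a reverse Sobolev inequality because it reverses the estimate of $\int |\nabla u|^q\, dx$ by $\int |u|^s\, dx$ that comes from testing the equation.

\begin{theorem} \label{reverse}
Assume that $s > \ps - 1$. There exist constants $C, T_0 \ge 1$ with the following property. If $u$ solves problem \eqref{P} or a supercritical modification of it, $D$ is the intersection of $\Omega$ with a ball, and $|u| \le T$ on $\partial D$ for some $T \ge T_0$, then
\[
\int_D |u|^s\, dx \le C \int_D \big(|\nabla u|^q + \min \set{|u|,T}^s\big)\, dx.
\]
The constants do not depend on the modification and are uniform for $\lambda$ in bounded sets.
\end{theorem}

\section{Preliminaries}

This section contains the proofs of Theorem \ref{reverse} and Proposition \ref{compact}. Set $\gamma = (N - p)/p = N/\ps$. We write a modification of problem \eqref{P} as $- \divg A(\nabla u) = f(u)$, where
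\[
A(y) \cdot y \ge |y|^p, \qquad |A(y)| \le C\, (1 + |y|^{p-1}), \qquad |f(t)| \le 4\, |t|^{\ps - 1} + C.
\]
Functions in $W$ are extended by zero to $\R^N$, and constants never depend on the modification. Let
\[
m(x,\rho) = 1 + \left(\fint_{B_\rho(x)} |u|^{p-1}\, dy\right)^{1/(p-1)}.
\]
We first record two standard facts.

\begin{lemma} \label{local}
There exist $\eps_\ast, C > 0$ such that the following hold for every solution $u$, every $x \in \R^N$, and $0 < \rho \le 1$.
\begin{enumroman}
\item \label{l1} If $\int_{B_\rho(x)} |u|^\ps\, dy \le \eps_\ast$, then $|u| \le C\, m(x,\rho)$ in $B_{\rho/2}(x)$.
\item \label{l2} If $T \ge 1$ and $|u| \le T$ in $B_\rho(x)$, then $\int_{B_{\rho/2}(x)} |\nabla u|^p\, dy \le C \rho^{N-p}\, T^\ps$.
\end{enumroman}
\end{lemma}

\begin{proof}
Let $\zeta$ be a cut-off function for $B_{3\rho/4}(x)$ in $B_\rho(x)$. Testing with $\zeta^p u$ gives \ref{l2}. For \ref{l1}, test with $\zeta^p u \min \set{|u|,n}^{\ps - p}$. If $\eps_\ast$ is small, the critical term is absorbed by means of the H\"older and Sobolev inequalities, and letting $n \to \infty$ gives $\int_{B_{3\rho/4}(x)} |u|^{(\ps)^2/p}\, dy \le C \rho^{- \ps}$. Thus, after rescaling to the unit ball, the potential $|u|^{\ps - p}$ is bounded in $L^t$ with $t = N \ps/p^2 > N/p$. The local boundedness estimate for subsolutions, in which the average may be taken with any positive exponent, now applies to $|u|$ (see Serrin \cite{Se} and Mal\'y and Ziemer \cite[Chapter 3]{MZ}).
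\end{proof}

In particular, every solution is bounded, and hence belongs to $C^1(\overline{\Omega})$ by the regularity theory of Lieberman \cite{Li}. Let $n$ be the outer unit normal to $\partial \Omega$, and set
\[
Z = N \nu \Big(\frac{1}{q} - \frac{1}{p}\Big) |\nabla u|^q - N \mu \Big(\frac{1}{q} - \frac{1}{\ps}\Big) |u|^q - N \lambda \Big(\frac{1}{r} - \frac{1}{\ps}\Big) |u|^r + \gamma \big(u\, g(u) - \ps\, G(u)\big).
\]

\begin{lemma} \label{pohozaev}
If $u$ is a solution, $\zeta \in C^1(\R^N)$, and $y \in \R^N$, then
\begin{multline*}
\left|\int_\Omega \zeta Z\, dx + \int_{\partial \Omega} \zeta \left[\Big(1 - \frac{1}{p}\Big) |\nabla u|^p + \nu \Big(1 - \frac{1}{q}\Big) |\nabla u|^q\right] (x - y) \cdot n\, d\sigma\right|\\
\le C \int_\Omega \Big[|x - y|\, \big(1 + |\nabla u|^p + |u|^\ps\big) + |u|\, \big(1 + |\nabla u|^{p-1}\big)\Big] |\nabla \zeta|\, dx.
\end{multline*}
\end{lemma}

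\begin{proof}
Let $\mathcal{L} = |\nabla u|^p/p + \nu\, |\nabla u|^q/q - \int_0^u f$. By Degiovanni, Musesti, and Squassina \cite{DMS}, solutions of class $C^1(\overline{\Omega})$ satisfy
\[
\int_\Omega \Big(\mathcal{L}\, \divg X - \sum_{i,j} A_i(\nabla u)\, \partial_i X_j\, \partial_j u\Big)\, dx = \int_{\partial \Omega} \big(\mathcal{L} - A(\nabla u) \cdot \nabla u\big)\, X \cdot n\, d\sigma
\]
for every $C^1$ vector field $X$. Take $X = \zeta\, (x - y)$ and subtract the equation tested with $\gamma \zeta u$.
\end{proof}

The next proof is in the spirit of the Lipschitz truncation method of Acerbi and Fusco \cite{AF} and Lewis \cite{Le}.

\begin{proof}[Proof of Theorem \ref{reverse}]
Let $V$ be the Hardy-Littlewood maximal function of $|\nabla u|\, \chi_D$, and let $w = (u - T)^+ \chi_D$, which is Lipschitz continuous on $\R^N$. The complement of $D$ fills a fixed fraction, depending only on $\Omega$, of every ball centered on $\partial D$. So the Poincar\'e inequality gives the usual pointwise estimates
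\begin{equation} \label{pointwise}
|w(x) - w(y)| \le C_1\, |x - y|\, (V(x) + V(y)), \qquad w(x) \le C_1 \dist(x,\partial D)\, V(x).
\end{equation}
Let $\delta \in (0,1)$ and $K > 1$ be constants to be chosen, and take $T_0$ so large that $\delta\, T_0^{\ps/p} \ge 1$ and $f(t) \ge t^{\ps - 1}/2$ for $t \ge T_0$. For $t \ge 4T$, set
\[
h = \delta\, t^{\ps/p}, \qquad E = \set{x \in D : u > t,\; V \le h}, \qquad \varphi(x) = \Big(1 - \frac{8 C_1 h}{t}\, \dist(x,E)\Big)^+,
\]
with $\varphi = 0$ if $E$ is empty. Since $w > 3t/4$ on $E$, \eqref{pointwise} shows that $\varphi$ has compact support in $D$ and that $u > t/2$ on $\set{\varphi > 0,\, V \le h}$. In particular, $f(u) > 0$ on this set. Let $\omega(t) = |\set{x \in D : |u| > t}|$. Testing the equation with $\varphi$ gives
\begin{align*}
\frac{t^{\ps - 1}}{2}\, |E| & \le \int_D |A(\nabla u)|\, |\nabla \varphi|\, dx + \int_{D \cap \set{V > h}} |f(u)|\, dx\\
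& \le \frac{Ch}{t} \left(h^{p-1}\, \omega(t/2) + \int_{\set{V > h}} V^{p-1}\, dx\right)\\
& \qquad + C\, (Kt)^{\ps - 1}\, |\set{V > h}| + C \int_{D \cap \set{|u| > Kt}} |u|^{\ps - 1}\, dx,
\end{align*}
where $C$ is independent of $\delta$ and $K$. The same argument applies to $- u$. Since $|\set{V > h}| \le h^{1-p} \int_{\set{V > h}} V^{p-1}\, dx$, we arrive at
\[
t^{\ps - 1} \omega(t) \le C \delta^p\, t^{\ps - 1} \omega(t/2) + C \int_{D \cap \set{|u| > Kt}} |u|^{\ps - 1}\, dx + C_{\delta,K}\, t^{\ps/p - 1} \int_{\set{V > \delta t^{\ps/p}}} V^{p-1}\, dx.
\]
Multiply by $t^{s - \ps}$, integrate over $t \ge 4T$, and add $\int_0^{4T} t^{s-1} \omega(t)\, dt$ to both sides. Since $s - \ps + 1 > 0$ and $s - \ps + \ps/p = (q - p + 1)\, \ps/p > 0$, Fubini's theorem yields
\[
\int_D |u|^s\, dx \le C \big(\delta^p + K^{\ps - 1 - s}\big) \int_D |u|^s\, dx + C_{\delta,K} \int_{\R^N} V^q\, dx + \int_D \min \set{|u|,4T}^s dx.
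\]
Choose $\delta$ small and $K$ large to absorb the first term on the right, and apply the maximal theorem in $L^q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compact}]
Suppose that $\norm[\infty]{u_j} \to \infty$ along a subsequence. We may assume that $u_j \rightharpoonup u_0$ in $W$, that $u_j \to u_0$ in $L^p(\Omega)$, and in case \ref{c-} that $(\nu_j)$ converges. The gradients converge a.e.\ along a subsequence by Boccardo and Murat \cite{BM}. So $u_0$ solves problem \eqref{P} with the limiting coefficient, and is therefore bounded. Fix $J \in \N$ such that $\norm[\ps]{u_j}^\ps \le J \eps_\ast$ for all $j$. We write $u = u_j$, fix $x_0 \in \R^N$, and set $m(R) = m(x_0,R)$. The constants below, and the required smallness of $R$, do not depend on $j$ or $x_0$.

\emph{Step 1: a good annulus.} The annuli $\set{\rho/4 < |x - x_0| < 4 \rho}$ with $\rho = 16^{-i} R$, $i = 1,\dots,J$, are disjoint, so the integral of $|u|^\ps$ over one of them is at most $\eps_\ast$. For this $\rho$, Lemma \ref{local} gives
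\begin{equation} \label{annulus}
|u| \le T := C m(R) \text{ on } \set{\rho/2 \le |x - x_0| \le 3 \rho}, \qquad \int_{B_{2\rho}(x_0) \setminus B_\rho(x_0)} |\nabla u|^p\, dx \le C \rho^{N-p}\, T^\ps.
\end{equation}
We may assume that $T \ge 1$, and in case \ref{c+} that $T \ge T_0$. Let $D = \Omega \cap B_{2\rho}(x_0)$.

\emph{Step 2: we claim that}
\begin{equation} \label{gain}
\int_D |u|^{\max \set{r,s}}\, dx \le C \rho^{N-p}\, T^\ps.
\end{equation}
Let $\zeta$ be a cut-off function for $B_\rho(x_0)$ in $B_{2\rho}(x_0)$. If $B_{2\rho}(x_0)$ does not meet $\partial \Omega$, take $y = x_0$ in Lemma \ref{pohozaev}. If it contains a point $x_1 \in \partial \Omega$, then $n \cdot n(x_1) \ge 1/2$ on $\partial \Omega \cap B_{2\rho}(x_0)$ for small $R$. So $\pm (x - y) \cdot n \ge 0$ on this set if $y = x_0 \mp 4 \rho\, n(x_1)$, and we use both choices of $y$. In either case, Lemma \ref{pohozaev} and \eqref{annulus} give
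\begin{equation} \label{balance}
\left|\int_\Omega \zeta Z\, dx\right| \le C \rho^{N-p}\, T^\ps.
\end{equation}

In case \ref{c+} the last term of $Z$ is nonnegative, so \eqref{annulus} and \eqref{balance} imply
\[
\int_D |\nabla u|^q\, dx \le C \int_D |u|^r\, dx + C \rho^{N-p}\, T^\ps.
\]
Since $r < s$, \eqref{gain} follows from Theorem \ref{reverse} and Young's inequality.

In case \ref{c-}, let $t = s$ if $r = s$, and otherwise fix $t$ with $\max \set{s,\ps - 1} < t < r$. Set $v = 1 + |u|$. Distinguishing whether or not $|\nabla u| \le v^{\ps/p}$, we see that $|\nabla u|^q \le v^t + |\nabla u|^p\, v^{t - \ps}$. We estimate the last term by testing the equation with $\zeta\, (v^{t - \ps + 1} - 1) \sgn u$, as in the $L^1$ theory of Boccardo and Gallou\"et \cite{BG}. Together with \eqref{annulus}, this gives
\[
\int_D |\nabla u|^q\, dx \le C_0 \int_D |u|^t\, dx + C \rho^{N-p}\, T^\ps,
\]
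where $C_0$ depends only on $N$, $p$, and $t$. The last term of $Z$ is now nonpositive, so \eqref{balance} implies
\[
\lambda \Big(\frac{1}{r} - \frac{1}{\ps}\Big) \int_D |u|^r\, dx \le C_0\, \nu \Big(\frac{1}{q} - \frac{1}{p}\Big) \int_D |u|^t\, dx + C \int_D |u|^q\, dx + C \rho^{N-p}\, T^\ps.
\]
This gives \eqref{gain} if $t < r$, and also if $t = r$ and $\lambda \ge \Lambda \nu$ with $\Lambda$ large enough.

\emph{Step 3: iteration.} Let $\vartheta = (\ps - 1)/\max \set{r,s} < 1$. By \eqref{gain} and H\"older's inequality,
\[
F := \int_D |f(u)|\, dx \le C R^{N - p \vartheta}\, m(R)^\ps.
\]
The function $w = (|u| - T)^+ \chi_D$ belongs to $W$. For $t > 0$, testing with $\min \set{w,t} \sgn u$ and using the Sobolev inequality gives $S\, t^p\, |\set{w > t}|^{p/\ps} \le t F$. Hence $w^{p-1}$ is bounded by $CF$ in weak $L^{N/(N-p)}$, so its average over a ball of radius $\varrho$ is at most $C F \varrho^{p-N}$. Since $|u| \le T + w$ in $B_{2\rho}(x_0)$, it follows that
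\begin{equation} \label{iteration}
m(\delta R) \le C_2\, m(R) + C_\delta \left(R^{p (1 - \vartheta)}\, m(R)^\ps\right)^{1/(p-1)}, \quad 0 < \delta \le 16^{-J},
\end{equation}
where $C_2$ does not depend on $\delta$.

Fix $a \in (0,\gamma)$ with $a \ps \le p\, (1 - \vartheta)$, and then $\delta$ with $2 C_2 \le \delta^{-a}$. Take a small $R_0$ such that $R_0^{-a} \ge \max \set{2 C_\delta,\, 2 + \norm[\infty]{u_0}}$. By \eqref{iteration}, if $R \le R_0$ and $m(R) \le R^{-a}$, then $m(\delta R) \le (\delta R)^{-a}$. Since $u_j \to u_0$ in $L^p(\Omega)$, for all large $j$ we have $m(x_0,R_0) \le R_0^{-a}$ for every $x_0$. By induction,
\[
m(x_0,R) \le C R^{-a} \quad \forall x_0 \in \R^N,\; 0 < R \le R_0.
\]
Now let $x_0$ be a maximum point of $|u_j|$ and let $R = c \norm[\infty]{u_j}^{-1/\gamma}$, where $|B_1|\, c^N = \eps_\ast$. Lemma \ref{local} \ref{l1} applies in $B_R(x_0)$ and gives $\norm[\infty]{u_j} \le C \norm[\infty]{u_j}^{a/\gamma}$. This is a contradiction since $a < \gamma$.
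\end{proof}

\section{Proofs of Theorems \ref{positive} and \ref{fixed}}

In this section $s > \max \set{r,\ps - 1}$. Let $U(x) = c_U\, (1 + |x|^{p/(p-1)})^{- \gamma}$ be the Aubin-Talenti function, normalized so that $\norm[p]{\nabla U}^p = \norm[\ps]{U}^\ps = S^{N/p}$, and set
\[
U_\eps(x) = \eps^{- \gamma}\, U(x/\eps), \qquad e(t) = \Big(\frac{t^p}{p} - \frac{t^\ps}{\ps}\Big) S^{N/p}.
\]
Note that $e(t) < e(1) = c^\ast$ for positive $t \ne 1$.

We treat both theorems in a common setting. Fix $\lambda > 0$, $\mu_0 \le 0$, and $\kappa \in (0,1)$, and let $I$ be the functional $\Phi$ with $\nu = 0$ and $\mu = \mu_0$. Fix also a family of nonnegative functions $z_\eps \in W$, defined for small $\eps > 0$ and continuous in $\eps$, such that
\begin{gather}
\label{z1} \norm[L^p(\R^N)]{\nabla (z_\eps - U_\eps)} \to 0, \qquad \int_\Omega \big(|\nabla z_\eps|^q + z_\eps^q\big)\, dx = O(\eps^a) \quad \text{as } \eps \to 0\\
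\intertext{for some $a > 0$, and}
\label{z2} I(t z_\eps) < e(t) \quad \text{for all } t \in [1/2,2] \text{ and all small } \eps.
\end{gather}
Write
\begin{gather*}
\Psi(u) = \int_\Omega \left(\frac{\nu}{q}\, |\nabla u|^q - \frac{\mu}{q}\, (u^+)^q - \frac{\lambda}{r}\, (u^+)^r\right) dx,\\
\Phi^+(u) = \frac{1}{p} \norm{u}^p - \frac{1}{\ps} \norm[\ps]{u^+}^\ps + \Psi(u),
\end{gather*}
and assume that
\begin{equation} \label{coercive}
\Psi(u) \ge - \frac{1 - \kappa}{p} \norm{u}^p - \frac{1}{\kappa} \norm[\ps]{u^+}^\ps \quad \forall u \in W.
\end{equation}

\begin{proposition} \label{tower}
For each $\delta > 0$ there exists $\nu_1 > 0$ such that, if $\nu + |\mu - \mu_0| < \nu_1$ and \eqref{coercive} holds, then for every $k \in \N$ problem \eqref{P} has a positive solution $u_k$ with $|\Phi(u_k) - k c^\ast| \le \delta$. The number $\nu_1$ depends on $\Omega$ only through $\kappa$ and the family $(z_\eps)$.
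\end{proposition}

The proof requires three lemmas. Fix $k \in \N$ and let $L$ be a large parameter. Set
\[
M = \exp \big((k + 1/2)\, L\big), \qquad K(u) = \frac{1}{\ps} \norm[\ps]{(u - M)^+}^\ps, \qquad \Phi_\theta = \Phi^+ - \theta K, \quad 1 \le \theta \le 2.
\]
Testing with $u^-$ shows that critical points of $\Phi_\theta$ are nonnegative. They solve the $M$-modification with $g(t) = t^{\ps - 1} + \theta\, ((t - M)^+)^{\ps - 1}$ for $t \ge 0$, which is supercritical.

Let $\ell_L(t) = 0$ for $t \le 1$ and $\ell_L(t) = \min \set{L^{-1} \log t,\, k + 1}$ for $t > 1$. With $u \in W$ we associate two measures $\alpha_u$ and $\omega_u$ on $[0,k+1]$, depending on $L$, by setting
\[
\int \varphi\, d\alpha_u = S^{-N/p} \int_\Omega \varphi(\ell_L(u))\, (u^+)^\ps dx, \qquad \int \varphi\, d\omega_u = S^{-N/p} \int_\Omega \varphi(\ell_L(u))\, |\nabla u|^p\, dx.
\]
Take smooth functions $\psi, \chi : \R \to [0,1]$ such that $\psi = 1$ on $[-1/3,1/3]$ and has support in $(-1/2,1/2)$, while $\chi = 1$ on $[-1/4,1/4]$ and has support in $(-1/3,1/3)$. Define continuous maps $\Theta : W \to \R^{2k}$ and $\mathcal{R} : W \to [0,\infty)$ by
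\begin{gather*}
\Theta(u) = \left(\int \psi(\xi - i)\, d\alpha_u(\xi) - 1,\; \int (\xi - i)\, \psi(\xi - i)\, d\alpha_u(\xi)\right)_{i = 1,\dots,k},\\
\mathcal{R}(u) = \int \Big(1 - \sum_{i=1}^k \chi(\xi - i)\Big)\, d\alpha_u(\xi).
\end{gather*}
The equation $\Theta(u) = 0$ prescribes the mass of one bubble around each of the amplitudes $\exp(iL)$, and $\mathcal{R}(u)$ measures the mass away from these amplitudes.

\begin{lemma} \label{lower}
There exist $\tau, \eta > 0$, depending only on $N$, $p$, and $\kappa$, such that for each $\delta > 0$ and all sufficiently large $L$,
\[
\Theta(u) = 0,\; \mathcal{R}(u) \le \tau \implies \Phi_2(u) \ge k c^\ast + \eta\, \mathcal{R}(u) - \delta.
\]
\end{lemma}

\begin{proof}
Let $c_0 = ((4/3)^{p/N} - 1)/p$ and $\eta = c_0\, S^{N/p}$, and take $\tau \in (0,3/4)$ so small that
\begin{equation} \label{tau}
\frac{\kappa}{p}\, \tau^{-p/N} - \frac{3}{\ps} - \frac{1}{\kappa} \ge \frac{1}{N} + c_0.
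\end{equation}
Suppose that the implication fails for $u = u_j$ and $L = L_j \to \infty$. The total mass of $\alpha_{u_j}$ is at most $k + \tau$, so $(u_j)$ is bounded in $W$ by \eqref{coercive}. We may assume that $\alpha_{u_j} \rightharpoonup \alpha$ and $\omega_{u_j} \rightharpoonup \omega$ as measures. The limit $\alpha$ inherits the constraints.

For a nonnegative $\varphi \in C^1[0,k+1]$, let $P_j(t) = \int_0^t \varphi(\ell_{L_j}(y))\, dy$. Since $\int_0^t \log (t/y)\, dy = t$,
\[
|P_j(t) - t\, \varphi(\ell_{L_j}(t))| \le \norm[\infty]{\varphi'}\, t/L_j \quad \forall t \ge 0.
\]
So the Sobolev inequality for $v_j = P_j(u_j)$ gives $\big(\int \varphi^\ps d\alpha\big)^{p/\ps} \le \int \varphi^p\, d\omega$ in the limit. By Lions \cite[Lemma I.2]{Lio}, it follows that
\[
\alpha = \sum_n m_n\, \delta_{x_n}, \qquad \omega \ge \sum_n m_n^{p/\ps}\, \delta_{x_n}
\]
with at most countably many distinct points $x_n$.

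If $\varphi \le 1$ and $\varphi = 1$ near $0$, then $|\nabla v_j| \le |\nabla u_j|$, and $v_j = u_j$ outside a set whose measure tends to zero. Hence $\Psi(u_j) \ge \Psi(v_j) - o(1)$. Applying \eqref{coercive} to $v_j$ and then shrinking the support of $\varphi$ to $\set{0}$ gives
\[
\liminf S^{-N/p}\, \Psi(u_j) \ge - \frac{1 - \kappa}{p}\, \omega(\set{0}) - \frac{1}{\kappa}\, \alpha(\set{0}).
\]
Moreover, $\limsup S^{-N/p}\, \ps K(u_j) \le \alpha([k + 1/2,k + 1])$. So $\liminf S^{-N/p}\, \Phi_2(u_j) \ge \sum_n w_n$, where
\[
w_n = \begin{cases}
\dfrac{m_n}{N} + \dfrac{m_n}{p}\, \big(m_n^{-p/N} - 1\big), & 0 < x_n < k + 1/2\\[10pt]
m_n \left(\dfrac{\kappa}{p}\, m_n^{-p/N} - \dfrac{3}{\ps} - \dfrac{1}{\kappa}\right), & \text{otherwise}.
\end{cases}
\]
An atom at distance at least $1/3$ from $\set{1,\dots,k}$ has mass at most $\tau$. In view of \eqref{tau}, we therefore have $w_n \ge (1/N + c_0)\, m_n$ whenever $m_n \le 3/4$.

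If $m_n > 3/4$, then $|x_n - i| < 1/3$ for some $i \in \set{1,\dots,k}$, so $\psi(x_n - i) = 1$. The first constraint at $i$ gives $m_n \le 1$, and hence $w_n \ge m_n/N$. The second gives $m_n\, |x_n - i| \le (1 - m_n)/2$, so $|x_n - i| \le 1/6$ and $\chi(x_n - i) = 1$. Thus these atoms do not contribute to $\lim \mathcal{R}(u_j)$. Since $\sum_n m_n \ge k$, we get $\sum_n w_n \ge k/N + c_0 \lim \mathcal{R}(u_j)$, contrary to the choice of $u_j$.
\end{proof}

We superpose nonnegative functions by the rule $v \oplus w = (v^p + w^p)^{1/p}$. By H\"older's inequality,
\begin{equation} \label{convex}
|\nabla (v \oplus w)|^p \le |\nabla v|^p + |\nabla w|^p,
\end{equation}
which is the hidden convexity used by D\'{\i}az and Sa\'a \cite{DiS}. Let $\widetilde{\Phi}$ be $\Phi$ with $\mu$ replaced by $\min \set{\mu,0}$. On nonnegative functions $\Phi^+ \le \widetilde{\Phi}$, and each of the five terms of $\widetilde{\Phi}$ is subadditive with respect to $\oplus$, because $q < p \le r < \ps$.

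By \eqref{z1}, we can fix a small $\eps_0 > 0$ and a number $\varrho < 1$ close to $1$ with the following properties. First, for $\eps \le \eps_0$ and $t \in [1/2,2]$, inequality \eqref{z2} holds, and the two terms of degree $q$ in $\widetilde{\Phi}(t z_\eps)$ add up to at most $c^\ast/8$ if $\nu + |\mu - \mu_0| \le 1$. Second, if $\eps_1,\dots,\eps_n$ all lie in one of the intervals $J_l = (\varrho^{l+1} \eps_0,\varrho^l \eps_0]$, $l \ge 0$, and $v = \bigoplus_i t_i z_{\eps_i}$ with $t_i > 0$, then
\begin{equation} \label{group}
\frac{1}{p} \norm{v}^p - \frac{1}{\ps} \norm[\ps]{v}^\ps \le \frac{1}{N} \left(\frac{\norm{v}}{\norm[\ps]{v}}\right)^N \le \frac{5}{4}\, c^\ast.
\end{equation}
To see the last inequality, normalize so that $\sum_i t_i^p = 1$. Then $\norm{v} \le \max_i \norm{z_{\eps_i}}$ by \eqref{convex}, and $v \ge \sum_i t_i^p\, z_{\eps_i}$ by Jensen's inequality. This convex combination is as close to $U_{\eps_1}$ in $L^\ps(\R^N)$ as we wish, uniformly in $n$ and $l$.

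Now let
\[
Q = \set{(t,\xi) \in [1/2,2]^k \times \R^k : 0 \le \xi_1 \le \cdots \le \xi_k \le k + 1},
\]
and define a continuous map $h_0 : Q \to W$ by
\[
h_0(t,\xi) = \bigoplus_{i=1}^k t_i\, z_{\eps_i}, \qquad \eps_i = \eps_0 \exp (- L\, \xi_i/\gamma).
\]

\begin{lemma} \label{upper}
There exists $d > 0$, and for each $\delta > 0$ there exists $\nu_1 > 0$, both independent of $k$, such that if $\nu + |\mu - \mu_0| < \nu_1$ and $L$ is sufficiently large, then
\[
\max_Q\, \Phi_1 \circ h_0 \le k c^\ast + \delta, \qquad \max_{\partial Q}\, \Phi_1 \circ h_0 \le k c^\ast + \delta - d.
\]
\end{lemma}

\begin{proof}
Group the indices $i$ according to the interval $J_l$ that contains $\eps_i$. By subadditivity, $\widetilde{\Phi}(h_0(t,\xi))$ is at most the sum of the energies of the groups. By \eqref{group}, a group with $n \ge 2$ members contributes at most
\[
\frac{5}{4}\, c^\ast + \frac{n}{8}\, c^\ast \le n c^\ast - \frac{c^\ast}{2}.
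\]
A group with a single member $i$ contributes at most $I(t_i z_{\eps_i}) + C \nu_1\, \eps_i^a$ by \eqref{z1}. Each $J_l$ contains at most one such $\eps_i$, so these errors add up to at most $C \nu_1 \sum_l (\varrho^l \eps_0)^a$. This is at most $\delta$ for a small $\nu_1 \le 1$ that does not depend on $k$. By \eqref{z2}, $\Phi^+ \circ h_0 \le k c^\ast + \delta$, which gives the first inequality.

At a point of $\partial Q$, either $t_i \in \set{1/2,2}$ for some $i$, or $\xi_1 = 0$, or $\xi_i = \xi_{i+1}$ for some $i$, or $\xi_k = k + 1$. If some group has two members, which happens in the third case, the bound improves by $c^\ast/2$. Otherwise it improves by $c^\ast - \max \set{e(1/2),e(2)}$ in the first case, and by $c^\ast - \max_{t \in [1/2,2]} I(t z_{\eps_0}) > 0$ in the second. In the last case, $M \eps_k^\gamma = \eps_0^\gamma \exp(-L/2) \to 0$ as $L \to \infty$, so
\[
K(h_0(t,\xi)) \ge K(z_{\eps_k}/2) = \frac{S^{N/p}}{2^\ps \ps} - o(1).
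\]
Any $d > 0$ smaller than these four gains will do.
\end{proof}

\begin{lemma} \label{degree}
For all sufficiently large $L$, the zeros of $\Theta \circ h_0$ lie in the open set $O = \set{y \in \operatorname{int} Q : \mathcal{R}(h_0(y)) < \tau}$, and $\deg (\Theta \circ h_0,O,0) = \pm 1$.
\end{lemma}

\begin{proof}
Let $L \to \infty$ and $(t,\xi) \to (\bar{t},\bar{\xi})$ in $Q$ along sequences, and let $\alpha$ be a weak limit of $\alpha_{h_0(t,\xi)}$. By \eqref{z1}, the functions $\eps^\gamma z_\eps(\eps\, \cdot)$, $0 < \eps \le \eps_0$, form a relatively compact subset of $L^\ps(\R^N)$. So replacing $z_{\eps_i}$ with zero outside the set
\[
E_i = \big\{z_{\eps_i} > 0,\; |\log z_{\eps_i} - L\, \xi_i| \le \sqrt{L}\big\}
\]
changes $h_0(t,\xi)$ by $o(1)$ in $L^\ps(\Omega)$. Such a change does not affect $\alpha$, since for Lipschitz $\varphi$ the derivative of $y \mapsto \varphi(\ell_L(y))\, y^\ps$ is $O(y^{\ps - 1})$ uniformly in $L$. It follows that $\alpha$ is supported in $\{\bar{\xi}_1,\dots,\bar{\xi}_k\}$. If these points are distinct, then $z_{\eps_i} = o(z_{\eps_j})$ uniformly on $E_i \cap E_j$ for $i < j$. We may then also make the sets $E_i$ disjoint, and we obtain
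\begin{equation} \label{limit}
\alpha = \sum_{i=1}^k \bar{t}_i^{\, \ps}\, \delta_{\bar{\xi}_i}.
\end{equation}

If $\Theta(h_0(t,\xi)) = 0$ along the sequence, then each of the $k$ intervals $(i - 1/2,i + 1/2)$ contains one of the points $\bar{\xi}_1 \le \cdots \le \bar{\xi}_k$. So \eqref{limit} holds, and the constraints force $\bar{\xi}_i = i$ and $\bar{t}_i = 1$. Thus for large $L$ all zeros lie in the interior of $Q_0 = [3/4,3/2]^k \times \prod_i\, [i - 1/4,i + 1/4]$. By \eqref{limit},
\[
\mathcal{R}(h_0(t,\xi)) \to 0, \qquad \Theta(h_0(t,\xi)) \to \big(t_i^\ps - 1,\; (\xi_i - i)\, t_i^\ps\big)_{i = 1,\dots,k}
\]
uniformly on $Q_0$. The limit map has exactly one zero, and this zero is nondegenerate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tower}]
We may assume that
\begin{equation} \label{delta}
3 \delta < \min \set{\eta \tau,\, d,\, c^\ast}, \qquad 5 \ps \delta < (S/3)^{N/p}.
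\end{equation}
Take $\nu_1$ from Lemma \ref{upper}. Fix $\nu$, $\mu$, and $k$, and let $L$ be so large that Lemmas \ref{lower}--\ref{degree} apply. Let $\Gamma$ be the class of maps $h \in C(Q,W)$ that are homotopic to $h_0$, relative to $\partial Q$, within the set $\set{\Phi_2 < k c^\ast + 2 \delta}$, and set
\[
c(\theta) := \inf_{h \in \Gamma}\, \max_Q\, \Phi_\theta \circ h, \quad 1 \le \theta \le 2.
\]

\emph{Step 1: linking.} Let $h$ be any stage of such a homotopy, and suppose that $\Theta(h(y)) = 0$ and $\mathcal{R}(h(y)) \le \tau$. Lemmas \ref{lower} and \ref{upper} and \eqref{delta} show that $y \notin \partial Q$ and $\mathcal{R}(h(y)) \ne \tau$. So the degree of $\Theta \circ h$ on the open set $\set{y \in \operatorname{int} Q : \mathcal{R}(h(y)) < \tau}$ is defined and stays constant along the homotopy. It is nonzero by Lemma \ref{degree}. Hence every $h \in \Gamma$ meets $\set{\Theta = 0,\, \mathcal{R} < \tau}$, and
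\[
k c^\ast - \delta \le c(\theta) \le k c^\ast + \delta \quad \forall \theta \in [1,2].
\]

\emph{Step 2: a Palais-Smale sequence with little mass above $M$.} Since $c(\cdot)$ is nonincreasing, there is a point $\theta \in (1,2)$ at which it is differentiable and $|c'(\theta)| \le 2 \delta$. Write $c = c(\theta)$ and let $d_j \searrow 0$. For large $j$ there is an $h_j \in \Gamma$ with $\max \Phi_{\theta - d_j} \circ h_j \le c + 4 \delta d_j$. On the set
\[
\Sigma_j = \set{u \in h_j(Q) : \Phi_\theta(u) \ge c - \delta d_j}
\]
we have $K = (\Phi_{\theta - d_j} - \Phi_\theta)/d_j \le 5 \delta$. We claim that for large $j$ there is a $v_j \in W$ with
\[
\dist(v_j,\Sigma_j) \le 2 \sqrt{d_j}, \qquad |\Phi_\theta(v_j) - c| \le 8 \delta d_j, \qquad \norm{\Phi_\theta'(v_j)} \le 32\, \delta \sqrt{d_j}.
\]
If not, the quantitative deformation lemma (see Willem \cite[Lemma 2.3]{Wi}) gives a deformation that does not increase $\Phi_\theta$, fixes $h_0(\partial Q)$, and carries $\Sigma_j$ into $\set{\Phi_\theta \le c - 4 \delta d_j}$. Since $\Phi_2 \le \Phi_\theta$, it transforms $h_j$ into an element of $\Gamma$ on which $\Phi_\theta \le c - \delta d_j$. This contradicts the definition of $c$.

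Estimating $\Phi_\theta(u) - \Phi_\theta'(u)\, u/\sigma$ from below, with a fixed $\sigma \in (r,\ps)$, gives
\begin{equation} \label{AR}
\norm{u}^p \le C\, \big(1 + |\Phi_\theta(u)| + |\Phi_\theta'(u)\, u|\big) \quad \forall u \in W,
\end{equation}
with $C$ independent of $\theta$ and $L$. So $(v_j)$ is bounded, and $\limsup K(v_j) \le 5 \delta$.

\emph{Step 3: convergence.} Along a subsequence, $v_j \rightharpoonup u$ in $W$, $v_j \to u$ a.e., and $\nabla v_j \to \nabla u$ a.e.\ by \cite{BM}. Hence $\nabla v_j \to \nabla u$ in $L^q$ and $\Phi_\theta'(u) = 0$. For $t \ge 0$ and fixed $M$ we have $t\, g(t) = (1 + \theta)\, ((t - M)^+)^\ps + O(1 + t^{\ps - 1})$. So the relation $\Phi_\theta'(v_j)\, v_j - \Phi_\theta'(u)\, u \to 0$ and the Brezis-Lieb lemma give
\[
\norm{v_j - u}^p = (1 + \theta)\, y_j + o(1), \qquad y_j := \norm[\ps]{(v_j - M)^+ - (u - M)^+}^\ps \le 5 \ps \delta + o(1).
\]
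On the other hand, $S\, y_j^{p/\ps} \le \norm{v_j - u}^p$. Every limit point of $(y_j)$ is therefore either zero or at least $(S/3)^{N/p}$, and \eqref{delta} excludes the second alternative. So $v_j \to u$ in $W$ and $\Phi_\theta(u) = c$.

\emph{Step 4: removing the modification.} For each large $L$ we have found a nonnegative solution $u$ of a supercritical $M$-modification, with modified energy in $[k c^\ast - \delta,k c^\ast + \delta]$. As $L \to \infty$, these solutions are bounded in $W$ by \eqref{AR}, and hence in $L^\infty(\Omega)$ by Proposition \ref{compact} \ref{c+}. So $u < M$ for large $L$. Then $u$ is a nontrivial solution of problem \eqref{P} with $|\Phi(u) - k c^\ast| \le \delta$. Since $\Delta_p\, u + \nu\, \Delta_q\, u \le |\mu|\, u^{q-1}$, it is positive by the strong maximum principle of Pucci and Serrin \cite[Theorem 1.1.1]{PS}.
\end{proof}

It remains to construct the families $(z_\eps)$. We may assume that $0 \in \Omega$. Let $\beta = (N - p)/(p - 1)$, so that $\beta = \gamma + \beta/p$, and write $U_\eps(\rho)$ for the value of $U_\eps$ on $|x| = \rho$. Then
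\begin{equation} \label{tail}
U_\eps(\rho) \le c_U\, \rho^{- \beta}\, \eps^{\beta/p}, \qquad \int_{\R^N} U_\eps^{\ps - 1}\, dx = c_1\, \eps^\gamma
\end{equation}
for some $c_1 > 0$. Given a ball $B_{2\rho} = B_{2\rho}(0) \subset \Omega$, a number $b \ge 0$, and a nonnegative $\phi \in W$ that equals $1$ on $B_\rho$, set
\[
z_\eps = (U_\eps - U_\eps(\rho))^+ + b\, \eps^{\beta/p}\, \phi.
\]
The first part of \eqref{z1} is clear. The second follows from H\"older's inequality, applied separately inside and outside $B_{\sqrt{\eps}}$, and the Poincar\'e inequality.

If $b = 0$, then $\norm{z_\eps}^p \le S^{N/p}$, and convexity and \eqref{tail} give $\norm[\ps]{z_\eps}^\ps \ge S^{N/p} - C \eps^\beta$. Moreover, $z_\eps \ge U_\eps/2$ on a fixed ball $B_{\rho'}$ for small $\eps$. So in this case
\begin{equation} \label{expansion}
I(t z_\eps) \le e(t) + C \eps^\beta + C\, |\mu_0| \int_{B_\rho} U_\eps^q\, dx - \frac{\lambda\, \eps^{N - \gamma r}}{4^r\, r} \int_{B_{\rho'/\eps}} U^r\, dx \quad \forall t \in [1/2,2].
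\end{equation}

\begin{proof}[Proof of Theorem \ref{positive}]
We apply Proposition \ref{tower} with $\mu_0 = 0$. Since $\mu \le \nu \mu_1$, the terms of degree $q$ in $\Psi$ have a nonnegative sum. So \eqref{coercive} holds with $\kappa = 1 - \lambda/\lambda_1$ when $r = p$. When $r > p$, it holds with some $\kappa$ independent of $\nu$ and $\mu$, because $\lambda\, t^r/r \le \lambda_1\, t^p/(2p) + C\, t^\ps$ for $t \ge 0$. It only remains to verify \eqref{z2}.

In cases \ref{p1} and \ref{p3} we take $b = 0$. Then either $N - \gamma r < \beta$, or $r = p$ and $N = p^2$, in which case $N - \gamma r = \beta$ and $U \notin L^r(\R^N)$. So \eqref{z2} follows from \eqref{expansion}.

In case \ref{p2} we take $b = 2 c_U\, \rho^{- \beta}$. Then $z_\eps \ge U_\eps + b\, \eps^{\beta/p}/2$ on $B_\rho$ by \eqref{tail}, and $z_\eps \ge b\, \eps^{\beta/p} \phi$ on $\Omega$. Since $\int_{\R^N \setminus B_\rho} U_\eps^\ps\, dx = o(\eps^\beta)$, we have
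\[
\norm{z_\eps}^p \le S^{N/p} + b^p \eps^\beta \norm{\phi}^p, \qquad \norm[\ps]{z_\eps}^\ps \ge S^{N/p} + \Big(\frac{\ps c_1 b}{2} - o(1)\Big) \eps^\beta,
\]
and hence
\[
I(t z_\eps) \le e(t) + \eps^\beta \left[\frac{t^p\, b^p}{p} \left(\norm{\phi}^p - \lambda \norm[p]{\phi}^p\right) - \frac{t^\ps c_1 b}{2} + o(1)\right].
\]
Now $b^{p-1}$ is a constant multiple of $\rho^{p-N}$. So \eqref{z2} holds provided that
\begin{equation} \label{small}
\norm{\phi}^p - \lambda \norm[p]{\phi}^p < c_2\, \rho^{N-p}
\end{equation}
for a certain $c_2 = c_2(N,p) > 0$. Let $\phi_1 > 0$ be the first eigenfunction of $- \Delta_p$ with $\phi_1(0) = 1$, let $\zeta$ be a cut-off function for $B_\rho$ in $B_{2\rho}$, and take $\phi = \phi_1 + \zeta\, (1 - \phi_1)$. Since $\phi_1$ is of class $C^1$, both $\phi$ and $\nabla \phi$ are bounded on $B_{2\rho}$ uniformly in $\rho$. The left-hand side of \eqref{small} is therefore at most $(\lambda_1 - \lambda) \norm[p]{\phi_1}^p + C \rho^N$. Fixing a small $\rho$, we obtain \eqref{small} for all $\lambda < \lambda_1$ that are sufficiently close to $\lambda_1$.
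\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Let $R = \lambda^{1/(\gamma (\ps - r))}$. The substitution $u(x) = R^\gamma\, v(Rx)$ preserves the energy. It turns problem \eqref{P} into the same problem in the domain $R\, \Omega$, with $(\nu,\mu,\lambda)$ replaced by $(\nu R^{-N(p-q)/p},- m,1)$. As $\lambda \to \infty$, the first of these coefficients tends to zero, and $R\, \Omega$ eventually contains $B_2$. We apply Proposition \ref{tower} to the rescaled problem with $\mu_0 = - m$, $\rho = 1$, and $b = 0$, so that $(z_\eps)$ does not depend on $R$.

Since $t^r/r \le m\, t^q/q + C\, t^\ps$ for $t \ge 0$, \eqref{coercive} holds with $\kappa$ independent of $R$. Moreover,
\[
\int_{B_1} U_\eps^q\, dx \le C\, \big(\eps^{N - \gamma q} + \eps^{\gamma q/(p-1)}\big)\, |\log \eps|.
\]
We have $N - \gamma r < N - \gamma q$ since $q < r$, and $N - \gamma r \le \gamma$ since $r \ge \ps - 1$. Finally, $\gamma < \gamma q/(p-1) < \beta$, because $s > \ps - 1$ implies $q > p - 1$. So the last term in \eqref{expansion} dominates the two preceding ones, and \eqref{z2} follows.
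\end{proof}

\section{Proofs of Theorems \ref{none} and \ref{many}}

\begin{proof}[Proof of Theorem \ref{none}]
Let $u$ be a solution. Apply Lemma \ref{pohozaev} with $\zeta = 1$ and with a point $y$ with respect to which $\Omega$ is star-shaped. This gives
\begin{equation} \label{global}
\nu \Big(\frac{1}{q} - \frac{1}{p}\Big) \norm[q]{\nabla u}^q \le \mu \Big(\frac{1}{q} - \frac{1}{\ps}\Big) \norm[q]{u}^q + \lambda \Big(\frac{1}{r} - \frac{1}{\ps}\Big) \norm[r]{u}^r,
\end{equation}
as in \cite{HPS}. On the other hand, Theorem \ref{reverse} with $D = \Omega$ and $T = T_0$ gives
\begin{equation} \label{globalreverse}
\norm[s]{u}^s \le C \left(\norm[q]{\nabla u}^q + \norm[q]{u}^q\right) \le C \norm[q]{\nabla u}^q.
\end{equation}
Since $q < r \le s$, it follows that $\norm[r]{u}^r \le \norm[q]{u}^q + \norm[s]{u}^s \le C \norm[q]{\nabla u}^q$. Under assumption \eqref{mu}, the term containing $\mu$ in \eqref{global} can be absorbed into the left-hand side. So $\norm[q]{\nabla u}^q \le C \lambda \norm[q]{\nabla u}^q$ with $C$ independent of $\lambda \in (0,1]$, and $u = 0$ if $\lambda$ is small.

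If $r < s$ and $\lambda, \mu$ are arbitrary, then \eqref{global} and \eqref{globalreverse} give
\[
\norm[s]{u}^s \le C \norm[q]{\nabla u}^q \le C \left(\norm[s]{u}^q + \norm[s]{u}^r\right).
\]
So $\norm[s]{u}$ and $\norm[q]{\nabla u}$ are bounded.
\end{proof}

The following lemma replaces the compactness of the Sobolev imbedding in the symmetric mountain pass argument of Ambrosetti and Rabinowitz \cite{AR}.

\begin{lemma} \label{genus}
For each $\rho > 0$ there exist $n \in \N$ and an odd continuous map $\Pi : W \to \R^n$ that has no zeros in $\{u \in W : \norm{u} \le \rho,\, \norm[\ps]{u} \ge 1\}$.
\end{lemma}

\begin{proof}
For a dyadic cube $P \subset \R^N$ of side length $l$, let $c_P(u) = l^\gamma \fint_P u\, dx$. Then $|c_P(u)| \le \norm[\ps]{u}$. If $|c_P(u)| > \delta$, then the integral of $|u|$ over $P \cap \set{|u| > \delta\, l^{- \gamma}/2}$ is at least $\delta\, l^{N - \gamma}/2$. Summing over all cubes, and noting that $(N - \gamma)/\gamma = \ps - 1$, we obtain
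\begin{equation} \label{count}
\# \set{P : |c_P(u)| > \delta} \le C \delta^{- \ps} \norm[\ps]{u}^\ps.
\end{equation}
Let $V$ be the maximal function of $|\nabla u|$. For every dyadic length $l$ we have $|u| \le l^{- \gamma} \sup_P |c_P(u)| + C\, l\, V$ a.e. Optimizing in $l$ as in Hedberg \cite{He} and integrating gives
\[
\norm[\ps]{u}^\ps \le C \norm{u}^p\, \sup_P |c_P(u)|^{\ps - p}.
\]
So there exist $\delta > 0$ and $n \in \N$ such that, for each $u$ in the given set, the number of cubes with $|c_P(u)| > \delta$ lies between $1$ and $n$. Assign distinct real numbers $y_P$ to the dyadic cubes and set
\[
\Pi(u) = \sum_P\, (|c_P(u)| - \delta)^+ \sgn c_P(u)\, \big(1,y_P,\dots,y_P^{n-1}\big).
\]
The sum is locally finite on $W$ by \eqref{count} with $\delta/2$ in place of $\delta$, so $\Pi$ is continuous. It does not vanish on the given set because any $n$ of the vectors $(1,y_P,\dots,y_P^{n-1})$ are linearly independent.
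\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Fix $\sigma \in (r,\ps)$. For $M \ge 1$, let $I_M$ be the energy functional of the subcritical $M$-modification given by
\[
g(t) = |t|^{\sigma - 2}\, t\, \min \set{|t|,M}^{\ps - \sigma}.
\]
Then $\Phi \le I_M \le I_1$ and $t\, g(t) \ge \sigma\, G(t) \ge |t|^\sigma - 1$. It follows, using an exponent between $r$ and $\sigma$, that \eqref{AR} holds for $I_M$ uniformly in $M$. Since $g$ has subcritical growth, $I_M$ satisfies the Palais-Smale condition.

Let $E > 0$. Take $\rho$ so large that $\norm{u} = \rho$ and $\Phi(u) \le E$ imply $\norm[\ps]{u} \ge 1$, and let $n$ and $\Pi$ be as in Lemma \ref{genus}. Fix a subspace $Y \subset W$ of dimension $n + 1$ and a radius $R > \rho$ such that $I_1(u) \le 0$ for all $u \in Y$ with $\norm{u} \ge R$. Set $E' = E + \max_Y I_1$, which does not depend on $M$.

We claim that $I_M$ has a critical value in $[E,E']$. If not, there is an odd continuous map $h : W \to W$ that is the identity on $\set{I_M \le 0}$ and maps $\set{I_M \le E'}$, and hence $Y$, into $\set{I_M \le E}$. The set
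\[
O = \set{u \in Y : \norm{u} < R,\; \norm{h(u)} < \rho}
\]
is a bounded symmetric open neighborhood of $0$ in $Y$, and $\norm{h(u)} = \rho$ on $\partial O$. By the Borsuk-Ulam theorem, $\Pi(h(u)) = 0$ for some $u \in \partial O$. But $\Phi(h(u)) \le E$, so $\norm[\ps]{h(u)} \ge 1$, contradicting the choice of $\Pi$.

The critical points so obtained are bounded in $W$ as $M \to \infty$, and hence in $L^\infty(\Omega)$ by Proposition \ref{compact} \ref{c-}. For large $M$ they are therefore solutions of problem \eqref{P} with energy at least $E$. Since $E$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
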